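\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of simple spectrum]{A short elementary proof that random matrices have simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao and Vu proved that a random symmetric matrix with non-degenerate i.i.d.\ entries above the diagonal has simple spectrum with probability at least $1-n^{-A}$, for every fixed $A$ and with no moment assumption. We give a self-contained proof of about two pages. It uses no inverse Littlewood--Offord theorem, no Fourier analysis and no nets, and it improves the failure probability to $\exp(-c\sqrt n)$. Instead of classifying or counting structured vectors, we catch them in a random subspace of low dimension.
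\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{main}
For every $\mu\in(0,1)$ there are $c>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $M$ be a real symmetric $n\times n$ random matrix whose entries above the diagonal are independent copies of a random variable $\xi$ with
\[
\P(\xi=x)\le 1-\mu\qquad\text{for all }x\in\R .
\]
Let the diagonal have an arbitrary joint law and be independent of these entries. Then
\[
\P(M\text{ has a repeated eigenvalue})\le e^{-c\sqrt n}.
\]
\end{theorem}

The law of $\xi$ may depend on $n$. With $n^{-A}$ in place of $e^{-c\sqrt n}$, this is the main theorem of Tao and Vu \cite[Theorem 1.3]{TV}. It contains Babai's conjecture that $G(n,1/2)$ has simple spectrum with probability $1-o(1)$.

\subsection*{Previous work}
The proof in \cite{TV} reduces the problem to showing that no eigenvector $v$ is \emph{rich}, meaning that $\sum_i\xi_iv_i$ has a large atom. It then applies the optimal inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}, refines that theorem by an iteration, and takes a union bound over the coefficient vectors of generalized arithmetic progressions.

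Later proofs give better bounds under subgaussian hypotheses. Nguyen, Tao and Vu \cite{NTV} obtained $\exp(-n^c)$ for Wigner matrices and dense random graphs, and Luh and Vu \cite{LV} treated sparse matrices. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS2} obtained $e^{-cn}$ for i.i.d.\ centered subgaussian entries. Song and Wang \cite{SW} studied eigenvalue gaps for subgaussian entries with different laws. These arguments rest on small-ball inequalities, least common denominators and nets on the sphere. Under the atom hypothesis alone, Liang, Yu and Yu \cite{LYY} recently proved exponential bounds for the corank. Their theorem controls the multiplicity of one prescribed eigenvalue, whereas here the eigenvalue depends on the matrix.

\subsection*{What is new}
The main contribution is the proof, which occupies Sections \ref{s:lemmas} and \ref{s:proof} and quotes no result from the literature. Its only additive combinatorics is the inequality $|T+T|\ge2|T|-1$. To my knowledge the bound $e^{-c\sqrt n}$ is also new in this generality, although it is weaker than the bound of \cite{CJMS2} where that applies. Section \ref{s:ext}, which is not needed for Theorem \ref{main}, covers Hermitian matrices and entries with different laws.

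The idea is as follows. We define a random subspace $W$ of dimension $O(\sqrt n)$, independent of $M$, by about $n$ random linear equations. A rich vector satisfies each of these equations with probability at least some $p$. It satisfies each of about $n$ eigenvector equations with probability at most $\theta p$, where $\theta<1$ is a constant. Estimating in two ways the probability that $W$ contains such an eigenvector gives a saving of about $\theta^n$.

Several ingredients have precedents. The reduction to rich eigenvectors is from \cite{TV}. So is the use of Koml\'os's row-selection argument \cite{Kom} in Lemma \ref{fixed}. Replacing a count by a comparison with auxiliary random equations goes back to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. The choice of index sets in Lemma \ref{catch} adapts the iterated greedy algorithm of \cite{CJMS1}, where it is combined with Fourier analysis to count vectors over a finite field. Lemma \ref{gain} is a weak inequality of the type proved by Kesten \cite{Kes}, and its proof is a Fourier-free relative of Hal\'asz's level-set argument \cite{Hal}.

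\section{Three lemmas}\label{s:lemmas}

Put $\eps=\mu^2/144$ and $\theta=1-\eps$, so that $1-\mu\le1-3\eps\le\theta^3$. A prime denotes an independent copy. For a random variable $X$ define
\[
\rho(X)=\sup_x\P(X=x),\qquad q(X)=\P(X=X')=\sum_x\P(X=x)^2 .
\]
If $X,Y$ are independent, then $\P(X+Y=z)=\sum_x\P(X=x)\P(Y=z-x)$. Hence
\begin{equation}\label{basic}
\rho(X)^2\le q(X)\le\rho(X),\qquad \rho(X+Y)\le\rho(X),\qquad \rho(X+Y)\le\frac{q(X)+q(Y)}2 .
\end{equation}
Let $g_X(t)=\P(X-X'=t)$. Expanding the square gives
\begin{equation}\label{shift}
2\bigl(q(X)-g_X(t)\bigr)=\sum_x\bigl(\P(X=x)-\P(X=x-t)\bigr)^2 .
\end{equation}
Thus $g_X\le q(X)$, and $\sqrt{q(X)-g_X}$ is subadditive by the triangle inequality in $\ell^2$.

None of this requires the laws to be discrete. We work on a complete probability space, so events of the form ``there is an eigenvector such that\dots'', being projections of Borel sets, are measurable.

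\begin{lemma}[Four summands gain a constant factor]\label{gain}
If $X_1,\dots,X_4$ are independent and $q(X_a)\le1-\mu$ for each $a$, then
\[
\rho(X_1+X_2+X_3+X_4)\le\theta^3\cdot\frac14\sum_{a=1}^4q(X_a).
\]
\end{lemma}

\begin{proof}
Note that $q(X+Y)=\P\bigl((X-X')+(Y-Y')=0\bigr)$. Using the last inequality of \eqref{basic} twice,
\[
\rho(X_1+\dots+X_4)\le\frac{q(X_1+X_2)+q(X_3+X_4)}2\le\frac14\sum_aq(X_a-X_a').
\]
Fix $a$ and write $q=q(X_a)$ and $g=g_{X_a}$. Since $q(X_a-X_a')=\sum_tg(t)^2$, it suffices to show that $\sum_tg(t)^2\le\theta^3q$. As $g\le q$, we may assume $q>0$.

Let $\delta=\mu/12$ and $T=\{t:g(t)\ge(1-\delta)q\}$. This set contains $0$, and it is finite because $\sum_tg(t)\le1$. By subadditivity, $g\ge(1-4\delta)q$ on $T+T$. Also $|T+T|\ge2|T|-1$, because $T+\min T$ and $T+\max T$ share only one element. Therefore
\[
(2|T|-1)\,q\le(1-\mu/3)^{-1}\le1+\mu/2 .
\]
Adding $q\le1-\mu$ gives $|T|q\le1-\mu/4$. Finally, $g\le(1-\delta)q+\delta q\mathbf 1_T$, so
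\[
\sum_tg(t)^2\le(1-\delta)q+\delta q\cdot|T|q\le(1-\delta\mu/4)\,q=(1-3\eps)\,q\le\theta^3q.\qedhere
\]
\end{proof}

Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$. For $v\in\R^n$ and $I\subseteq[n]=\{1,\dots,n\}$, write
\[
S_I=\sum_{i\in I}\xi_iv_i,\qquad\rho_I(v)=\rho(S_I),\qquad q_I(v)=q(S_I).
\]
If $v$ vanishes on $I$, then $q_I(v)=1$. Otherwise $q_I(v)\le\rho_I(v)\le1-\mu$ by \eqref{basic}.

Let $\eta=\xi-\xi'$, so that $\P(\eta\ne0)\ge\mu$. Let $\zeta$ have the law of $\eta$ conditioned on $\eta\neq0$. For $I\subseteq K\subseteq[n]$ define the random subspace
\[
W_{I,K}=\Bigl\{u\in\R^n:\ \zeta_ju_j=\sum_{i\in I}\eta_{ji}u_i\ \text{ for every }j\notin K\Bigr\}.
\]
Here the $\zeta_j$ and $\eta_{ji}$ are copies of $\zeta$ and $\eta$, independent of each other and of $M$. A vector in $W_{I,K}$ is determined by its coordinates in $K$, so $\dim W_{I,K}\le|K|$.

\begin{lemma}[A random subspace catches a rich vector]\label{catch}
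Let $s\ge1$, and let $v\ne0$ satisfy $\rho_{[n]}(v)\ge e^{-s}$. Then there are sets $I\subseteq K\subseteq[n]$ with $|K|\le8s/(\mu\eps)$, and a number $p\in\{1,\theta,\theta^2,\dots\}$ with $\theta p\ge e^{-3s}$, such that
\begin{equation}\label{key}
\P(v\in W_{I,K})\ge p^n\qquad\text{and}\qquad\rho_K(v)\le\theta p .
\end{equation}
\end{lemma}

\begin{proof}
We omit $v$ from the notation. Choose $I_1,\dots,I_4$ in turn, letting $I_a$ minimize
\[
(1-\mu\eps)^{-|J|}\,q_J
\]
over all sets $J\subseteq[n]$, possibly empty, that are disjoint from $I_1,\dots,I_{a-1}$. Let $K$ be the union of the four sets, and let $I$ be one of them for which $q_I$ is largest. By \eqref{basic} and comparison with $J=\varnothing$,
\[
e^{-2s}\le\rho_{I_a}^2\le q_{I_a}\le(1-\mu\eps)^{|I_a|}.
\]
Thus $|I_a|\le2s/(\mu\eps)$, which gives the bound on $|K|$. Take a power $p$ of $\theta$ with $\theta^2q_I\le p\le\theta q_I$. Then $\theta p\ge\theta^3e^{-2s}\ge e^{-3s}$.

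Fix $j\notin K$ and put $g=g_{S_I}$. The vector $v$ satisfies the $j$th equation of $W_{I,K}$ with probability $\pi_j=\E\,g(\zeta v_j)$. Similarly, $q_{I\cup\{j\}}=\E\,g(\eta v_j)$. Since $g\le q_I$ and $\P(\eta\ne0)\ge\mu$,
\begin{equation}\label{step}
q_I-q_{I\cup\{j\}}=\E\bigl[q_I-g(\eta v_j)\bigr]\ge\mu\,(q_I-\pi_j).
\end{equation}
Comparison with $J=I\cup\{j\}$ shows that the left side is at most $\mu\eps q_I$. Hence $\pi_j\ge\theta q_I\ge p$. The equations are independent, so $\P(v\in W_{I,K})\ge p^n$.

For the second half of \eqref{key} it suffices to show that $\rho_K\le\theta^3q_I$. If $v$ has a nonzero coordinate in each $I_a$, this follows from Lemma \ref{gain} with $X_a=S_{I_a}$. Otherwise $q_I=1$. The nonzero vector $v$ lies in $W_{I,K}$ with positive probability, so it has a nonzero coordinate in $K$. Hence $\rho_K\le1-\mu\le\theta^3q_I$ in this case too.
\end{proof}

\begin{lemma}[Eigenvectors in a fixed subspace]\label{fixed}
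Let $k<n/3$ be a positive integer and let $0<r\le1$. Fix a set $K\subseteq[n]$ with $|K|\le k$ and a subspace $W\subseteq\R^n$ with $\dim W\le k$. Then
\[
\P\bigl(M\text{ has an eigenvector }v\in W\text{ with }\rho_K(v)\le r\bigr)\le n^{2k}r^{\,n-3k}.
\]
\end{lemma}

\begin{proof}
Condition on all entries $M_{ij}$ with $i,j\notin K$. For $j\notin K$ define a linear form on $W\times W$ by
\[
\phi_j(u,w)=(Mu)_j-w_j .
\]
Its only remaining randomness is $(M_{ji})_{i\in K}$. So the forms are independent, and $\P(\phi_j(u,w)=0)\le\rho_K(u)$ for each fixed pair $(u,w)$.

Suppose that $Mv=\lambda v$ with $v\in W$ and $\rho_K(v)\le r$. Then all the forms vanish at $(v,\lambda v)$. Since $\dim(W\times W)\le2k$, some set $R\subseteq[n]\setminus K$ of size $2k$ has the following properties:
\begin{enumerate}
\item[(a)] the forms $\phi_j$, $j\in R$, have a common zero $(u,w)$ with $\rho_K(u)\le r$;
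\item[(b)] every other $\phi_j$ is a linear combination of them.
\end{enumerate}
Fix $R$ and condition on the forms indexed by $R$. If (a) holds, fix one such pair $(u,w)$. Then (b) forces each remaining form to vanish at this fixed pair. There are at least $n-3k$ remaining forms, so this has probability at most $r^{n-3k}$. Sum over the at most $n^{2k}$ choices of $R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Put $s=\eps\sqrt{\mu n}/12$, and call $v\in\R^n$ \emph{rich} if $\rho_{[n]}(v)\ge e^{-s}$. Throughout, $n$ is large in terms of $\mu$.

\begin{proposition}\label{rich}
The probability that $M$ has a rich eigenvector is at most $e^{-\eps n/3}$.
\end{proposition}

\begin{proof}
Let $k=\lfloor8s/(\mu\eps)\rfloor$. Then $k=O_\mu(\sqrt n)$ and $9ks\le72s^2/(\mu\eps)=\eps n/2$. By Lemma \ref{catch}, every rich eigenvector satisfies \eqref{key} for one of at most $(n+1)^{2k}\cdot3s/\eps=e^{o(n)}$ triples $(I,K,p)$, each with $|K|\le k$ and $\theta p\ge e^{-3s}$.

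Fix a triple. Let $E$ be the event that $M$ has an eigenvector satisfying \eqref{key}; this event depends only on $M$. Then
\[
p^n\,\P(E)\le\P\bigl(M\text{ has an eigenvector }v\in W_{I,K}\text{ with }\rho_K(v)\le\theta p\bigr)\le n^{2k}(\theta p)^{n-3k}.
\]
For the first inequality, condition on $M$ and use \eqref{key}. For the second, condition on $W_{I,K}$ and use Lemma \ref{fixed}. Dividing by $p^n$ gives
\[
\P(E)\le n^{2k}\,\theta^n(\theta p)^{-3k}\le n^{2k}e^{-\eps n+9ks}\le e^{-\eps n/2+o(n)} .
\]
Now sum over the triples.
\end{proof}

To prove the theorem, consider a matrix $N$ of size $n+1$ that satisfies its hypotheses. Let $M^{(i)}$ be $N$ with row and column $i$ deleted, and let $X^{(i)}\in\R^n$ be column $i$ without its diagonal entry.

Suppose that $\lambda$ is a repeated eigenvalue of $N$. Take a $\lambda$-eigenvector $w$ and an index $i$ with $w_i\ne0$. The eigenspace has dimension at least two, so it also contains a nonzero vector whose $i$th coordinate is zero. Hence $\lambda$ is an eigenvalue of $M^{(i)}$. If $\widehat w$ is $w$ with its $i$th coordinate deleted, then
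\[
(M^{(i)}-\lambda)\,\widehat w=-w_iX^{(i)} .
\]
Thus $X^{(i)}$ lies in the range of $M^{(i)}-\lambda$, so it is orthogonal to the \emph{entire} $\lambda$-eigenspace of $M^{(i)}$.

Now fix $i$ and condition on $M^{(i)}$. The coordinates of $X^{(i)}$ remain independent copies of $\xi$. Choose one nonzero vector in each of the at most $n$ eigenspaces of $M^{(i)}$. If none of them is rich, then $X^{(i)}$ is orthogonal to one of them with probability at most $ne^{-s}$. Applying Proposition \ref{rich} to $M^{(i)}$ and summing over $i$, we obtain
\[
\P(N\text{ has a repeated eigenvalue})\le(n+1)\bigl(e^{-\eps n/3}+ne^{-s}\bigr).
\]
For large $n$ this is at most $e^{-c\sqrt{n+1}}$ with $c=\eps\sqrt\mu/24$. This proves Theorem \ref{main}.\qed

\section{Hermitian matrices and entries with different laws}\label{s:ext}

Tao and Vu state an extension of their theorem in their concluding remarks \cite[Theorem 5.1]{TV}. Our argument handles this setting by averaging over the rows. The same device is used for rank bounds in \cite[Section 3]{LYY}, where it is attributed to Polavarapu.

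\begin{theorem}
The conclusion of Theorem \ref{main} holds for every Hermitian random matrix whose entries above the diagonal are independent, satisfy $\P(M_{ij}=x)\le1-\mu$ for all $x\in\C$, and are jointly independent of the diagonal.
\end{theorem}

\begin{proof}
Work over $\C$. Formulas \eqref{basic} and \eqref{shift} and Lemma \ref{gain} hold unchanged, with $\min T$ and $\max T$ taken in the lexicographic order.

As above, let $M$ be an $n\times n$ principal minor of a matrix of size $n+1$. Call the deleted row, without its diagonal entry, row $0$. For $0\le\ell\le n$, let $\xi^\ell_1,\dots,\xi^\ell_n$ be independent and have the laws of the entries of row $\ell$, except that for $\ell\ge1$ the diagonal variable $\xi^\ell_\ell$ is given the law of $\xi^0_\ell$. Put $S^\ell_I=\sum_{i\in I}\xi^\ell_iv_i$ and redefine
\[
\rho_I(v)=\frac1{n+1}\sum_{\ell=0}^n\rho(S_I^\ell),\qquad q_I(v)=\frac1{n+1}\sum_{\ell=0}^nq(S_I^\ell).
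\]
By \eqref{basic} and Cauchy--Schwarz, we still have $\rho_{[n]}^2\le\rho_I^2\le q_I$. There are three changes to the proof.

\emph{Lemma \ref{catch}.} Generate the $j$th equation of $W_{I,K}$ by first choosing $\ell\in\{0,\dots,n\}$ uniformly, independently for each $j$. Give $\eta_{ji}$ the law of $\xi^\ell_i-(\xi^\ell_i)'$, and give $\zeta_j$ the law of $\xi^\ell_j-(\xi^\ell_j)'$ conditioned to be nonzero. Inequality \eqref{step} and Lemma \ref{gain} apply to each $\ell$ separately. Both inequalities are linear in the quantities being averaged, so they hold for the averages. The rest of the proof of Lemma \ref{catch} is unchanged.

\emph{Lemma \ref{fixed}.} For $j\notin K$, the form $\phi_j$ vanishes at a fixed pair $(v,w)$ with probability at most $\rho(S_K^j)$. If $\rho_K(v)\le r$, then by the AM--GM inequality the product of any $n-3k$ of these numbers is at most
\[
\Bigl(\frac{(n+1)\,r}{n-3k}\Bigr)^{n-3k}\le e^{3k+1}r^{\,n-3k}.
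\]
So Lemma \ref{fixed} holds with an extra factor $e^{3k+1}$. In Proposition \ref{rich} this factor is $e^{o(n)}$, and the proposition follows as before.

\emph{The last step.} If $v$ is not rich, then the deleted column is orthogonal to $v$ with probability at most $\rho(S^0_{[n]})\le(n+1)e^{-s}$. For large $n$ the extra factor $n+1$ does not affect the final bound.
\end{proof}

\end{document}
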